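# A short proof of sublinear-query Toeplitz low-rank approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapralov, Lawrence, Makarov, Musco and Sheth showed that a near-optimal low-rank Toeplitz approximation to a positive semidefinite Toeplitz matrix can be found from few of its entries. We prove their theorem from four short lemmas and textbook facts. The proof also improves the bounds. The number of queries becomes nearly linear in the target rank, and the additive error in their existence theorem disappears, which answers a question they raised.

## 1. Introduction

Let $T\in\mathbb R^{d\times d}$, $d\ge2$, be a positive semidefinite (PSD) Toeplitz matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. For $1\le k\le d$, let $T_k$ be its best rank-$k$ approximation, and put
$$\tau=\|T-T_k\|_F=\Big(\sum_{j>k}\lambda_j^2\Big)^{1/2}.$$
The notation $\widetilde O$ hides factors polylogarithmic in $d$ and in its argument. Logarithms in asymptotic bounds are taken to be at least $1$.

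### Known results

The main theorem of Kapralov, Lawrence, Makarov, Musco and Sheth [1, Theorem 1] is as follows. For $\epsilon,\delta\in(0,1)$, a randomized algorithm reads $\widetilde O(k^2\log(1/\delta)/\epsilon^6)$ entries of $T$ and returns a symmetric Toeplitz matrix $\widetilde T$ of rank $\widetilde O(k\log(1/\delta)/\epsilon)$. With probability at least $0.97$,
$$\|T-\widetilde T\|_F\le(1+\epsilon)\tau+\delta\|T\|_F. \tag{1}$$
A large part of their proof shows that such a matrix exists. They ask whether the additive term is needed for existence.

I know of no other proof of this theorem. The closest later results are these.

- Musco and Sheth [2] obtain sublinear running time, with a constant in place of $1+\epsilon$ and with rank $\mathrm{poly}(k,\log(d/\delta))$. They use the existence theorem of [1].
- Kapralov, Musco and Sheth [3] prove additive-error results for PSD Hankel matrices.
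- Cai, Chen, Shao and Wang [4] interpolate continuous $k$-Fourier-sparse signals from a nearly linear number of samples, with constant-factor plus additive error. In their setting a sparse approximant is assumed to exist.

### What is new

Let $\mathcal C_r$ be the closed set of real symmetric PSD Toeplitz $d\times d$ matrices of rank at most $r$.

**Theorem.** *Let $\epsilon,\delta\in(0,1)$. There is an integer $r=O(k\log d\,\log(d/\epsilon))$, depending only on $d,k,\epsilon$, such that:*

**(a)** *Some $L\in\mathcal C_r$ satisfies $\|T-L\|_F\le(1+\epsilon/2)\tau$.*

**(b)** *A randomized algorithm reads*
$$O\big(r\log^2 d\,(\epsilon^{-2}+\log(1/\delta))\big)$$
*entries of $T$, nonadaptively, and returns $\widetilde T\in\mathcal C_r$ satisfying (1) with probability at least $0.99$.*

Part (b) implies [1, Theorem 1], with better dependence on $k$, $\epsilon$ and $\delta$. Part (a) shows that no additive term is needed for existence. As in [1], the theorem bounds queries and not running time.

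The whole proof is in Sections 3 and 4. It replaces the components of [1] as follows.

| Step | In [1] | Here |
|---|---|---|
| Discard light frequencies | Block Gershgorin bounds, separated subfamilies of buckets, eigenvalue counting | Clip the heavy buckets and estimate one norm in two ways (Lemma 1) |
| Compress heavy frequencies | Taylor expansion, then conversion of polynomials back to exponential sums | Taylor expansion, a trace computation (Lemma 2) and Carathéodory's theorem |
| Sample | Fourier-sparse leverage scores, their weighted version, subspace embeddings | One second-moment computation (Lemma 3) |
| Reach $1+\epsilon$ | Two-stage active regression, truncation, nets, a union bound over frequency sets | Expand a square (Lemma 4) |

Section 5 is an optional supplement that removes $\delta$ from the algorithm too.

**Borrowed ideas.** Frequency buckets, Taylor expansion within a bucket and the use of eigenvalue monotonicity come from [1]. Inequality (3) below is the large sieve, with Gallagher's proof [5]. Sparsifying a measure by Carathéodory's theorem is classical, and is mentioned for Hankel matrices in [3]. The algorithm is iterative hard thresholding [6] with fresh samples in each round; compare [7, 8]. Sampling densities similar to ours appear in [9].

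## 2. Notation and standard facts

Rows and columns are indexed from $0$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\langle X,Y\rangle=\operatorname{tr}(X^*Y)$. Put $\Lambda=\ln(4d)$ and $H=\sum_{s=1}^d 1/s$, so that $H\le\Lambda$.

A *measure* is a finitely supported nonnegative measure on $[0,2\pi)$. Define
$$u(\theta)=d^{-1/2}\big(e^{it\theta}\big)_{0\le t<d},\qquad A(\nu)=\int u(\theta)u(\theta)^*\,d\nu(\theta).$$
The matrix $A(\nu)$ is Hermitian, PSD and Toeplitz. Its rank is at most the number of atoms of $\nu$, and its first column is $d^{-1/2}\int u\,d\nu$.

Besides basic linear algebra and calculus, the proof uses three standard facts.

**F1 (Carathéodory–Fejér; see [10, Chapter 4]).** Every PSD Toeplitz matrix equals $A(\mu)$ for some measure $\mu$.

**F2 (Carathéodory).** A nonnegative combination of vectors in $\mathbb R^N$ is a nonnegative combination of at most $N$ of them.

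**F3 (see [11]).** Independent bounded random vectors $Z_1,\dots,Z_n\in\mathbb R^N$ satisfy
$$\mathbb E\Big\|\sum_s (Z_s-\mathbb EZ_s)\Big\|_\infty\le\Big(8\ln(2N)\sum_s\mathbb E\|Z_s\|_\infty^2\Big)^{1/2}.$$
To prove F3, symmetrize with random signs, losing a factor of $2$. Given the $Z_s$, what remains is a maximum of $2N$ sub-Gaussian variables with variance proxy $v=\sum_s\|Z_s\|_\infty^2$. Its mean is at most $\sqrt{2v\ln(2N)}$. Then apply Jensen's inequality.

## 3. Existence

By F1, write $T=A(\mu)$. Cut $[0,2\pi)$ into $7d$ equal half-open intervals, called *arcs*. Every point is within $1/(2d)$ of the midpoint of its arc. Let $\Omega$ be the union of the $m=\min(800k,7d)$ arcs of largest $\mu$-mass.

### Discarding the light arcs

**Lemma 1.** *The matrix $R=T-A(\mu|_\Omega)$ satisfies $\|R\|_F\le\tau$.*

*Proof.* We need two estimates. First, let $\nu$ have mass $w$ and be supported on one arc, with midpoint $c$. On that arc, $|u(c)^*u(\theta)|\ge\frac1d\sum_t\cos(t(\theta-c))\ge\cos\frac12$. Hence
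$$\|A(\nu)\|_F\ge u(c)^*A(\nu)u(c)\ge w\cos^2\tfrac12\ge\tfrac34w. \tag{2}$$

Second, if $\nu$ gives every arc mass at most $w$, then
$$\|A(\nu)\|\le20w. \tag{3}$$
To see this, take a unit vector $x$ and put $f(\theta)=x^*u(\theta)$. Parseval's identity gives $\int_0^{2\pi}|f|^2=2\pi/d$ and $\int_0^{2\pi}|f'|^2\le2\pi d$. On each arc, $|f|^2$ is at most its average plus its total variation on that arc. Summing over arcs and using Cauchy–Schwarz,
$$x^*A(\nu)x=\int|f|^2\,d\nu\le w\Big(\frac{7d}{2\pi}\int_0^{2\pi}|f|^2+2\int_0^{2\pi}|f||f'|\Big)\le(7+4\pi)w\le 20w.$$

Now assume $R\neq0$. Then $m=800k$, and the smallest mass $w$ of an arc in $\Omega$ is positive. Scale $\mu$ down on each arc of $\Omega$ so that the arc has mass exactly $w$. The resulting measure gives every arc mass at most $w$. Its matrix is
$$M=R+M_1+\dots+M_m,\qquad 0\preceq M\preceq T,$$
where $M_j$ is the contribution of the $j$-th arc of $\Omega$.

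Inner products of PSD matrices are nonnegative, so (2) gives
$$\|M\|_F^2\ge\|R\|_F^2+\tfrac9{16}mw^2=\|R\|_F^2+450kw^2.$$
On the other hand, bound the top $k$ eigenvalues of $M$ by (3), and the others by the corresponding eigenvalues of $T$. This gives
$$\|M\|_F^2\le400kw^2+\tau^2.$$
Comparing the two bounds proves the lemma. ∎

### Multiplying approximation errors

For a subspace $U\subseteq\mathbb C^d$, let $\rho_U(\theta)$ be the distance from $u(\theta)$ to $U$. The next lemma lets us multiply two such errors while, up to a logarithm, only adding the dimensions. This is the step that removes the additive error.

**Lemma 2.** *For any subspaces $U,V\subseteq\mathbb C^d$ there is a subspace $W\subseteq\mathbb C^d$ with*
$$\dim W\le4\Lambda(\dim U+\dim V),\qquad \rho_W(\theta)\le\sqrt{2d}\,\rho_U(\theta)\rho_V(\theta)\quad\text{for all }\theta.$$

*Proof.* Let $P,Q$ be the orthogonal projections onto $U,V$, and put $D=\dim U+\dim V$. Consider the linear map
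$$\Phi(X)=(I-P)X(I-Q)$$
from the space of complex Toeplitz matrices to $\mathbb C^{d\times d}$, both with the Frobenius norm. Its singular values $\sigma_1,\dots,\sigma_{2d-1}$ are at most $1$.

The Toeplitz matrices have an orthonormal basis $B_t$, $|t|<d$, where $B_t$ equals $(d-|t|)^{-1/2}$ on the $t$-th diagonal and zero elsewhere. By Pythagoras,
$$1-\|\Phi(B_t)\|_F^2=\|PB_t\|_F^2+\|(I-P)B_tQ\|_F^2\le D\|B_t\|^2=\frac{D}{d-|t|}.$$
Summing over $t$ gives $\sum_j(1-\sigma_j^2)\le2\Lambda D$. So at most $4\Lambda D$ of the $\sigma_j^2$ are less than $1/2$. Let $\mathcal W$ be the span of the corresponding right singular vectors.

Every Toeplitz $X$ is then within Frobenius distance $\sqrt2\,\|\Phi(X)\|_F$ of $\mathcal W$. Take $X=u(\theta)u(\theta)^*$. Its first column is $u(\theta)/\sqrt d$, and $\|\Phi(X)\|_F=\rho_U(\theta)\rho_V(\theta)$. So the space $W$ of first columns of matrices in $\mathcal W$ has the required properties. ∎

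### Proof of part (a)

Let $U$ be spanned by the top $k$ eigenvectors of $T$, and let $P$ be the orthogonal projection onto $U$. Then
$$\int\rho_U^2\,d\mu=\operatorname{tr}\big((I-P)T\big)=\sum_{j>k}\lambda_j\le\sqrt d\,\tau.$$

Put $\ell=\lceil\log_2(12d^{3/2}/\epsilon)\rceil$. Let $V$ be spanned by $u(c),u'(c),\dots,u^{(\ell-1)}(c)$, where $c$ ranges over the midpoints of the arcs in $\Omega$. Since $\|u^{(\ell)}(\theta)\|\le d^\ell$, Taylor's theorem gives $\rho_V\le2^{-\ell}$ on $\Omega$.

Apply Lemma 2 to $U$ and $U$, and then to the resulting space and $V$. We obtain a subspace $W$ with $\rho_W\le2d\,\rho_U^2\rho_V$. It satisfies
$$\dim W\le4\Lambda(8\Lambda k+800k\ell),\qquad \int_\Omega\rho_W\,d\mu\le2d^{3/2}2^{-\ell}\tau\le\frac{\epsilon\tau}6.$$

Let $\Pi$ be the orthogonal projection onto $W$. Apply F2 to the vectors $(\Pi u(\theta),\rho_W(\theta))\in W\times\mathbb R$. It gives a measure $\nu$ with at most $2\dim W+1$ atoms such that
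$$\int\Pi u\,d\nu=\int_\Omega\Pi u\,d\mu,\qquad\int\rho_W\,d\nu=\int_\Omega\rho_W\,d\mu.$$
Since $\|u-\Pi u\|=\rho_W$, it follows that
$$\Big\|\int_\Omega u\,d\mu-\int u\,d\nu\Big\|\le2\int_\Omega\rho_W\,d\mu\le\frac{\epsilon\tau}3.$$

A Hermitian Toeplitz matrix with first column $x$ has Frobenius norm at most $\sqrt{2d}\,\|x\|$. Therefore
$$\|A(\mu|_\Omega)-A(\nu)\|_F\le\sqrt2\,\epsilon\tau/3\le\epsilon\tau/2.$$
Together with Lemma 1, this gives $\|T-A(\nu)\|_F\le(1+\epsilon/2)\tau$.

Finally, let $L=\frac12\big(A(\nu)+\overline{A(\nu)}\big)$. Since $T$ is real, taking the real part does not increase the error. The matrix $L$ is real, PSD and Toeplitz, and its rank is at most
$$r:=\lceil16\Lambda(8\Lambda k+800k\ell)\rceil+2=O(k\log d\,\log(d/\epsilon)).\qquad∎$$

## 4. The algorithm

For $0\le t<d$, let $J_t$ have ones at the positions $(j,j')$ with $|j-j'|=t$, and zeros elsewhere. A real symmetric Toeplitz matrix with first column $(x_t)$ is $X=\sum_tx_tJ_t$. Draw $t_1,\dots,t_n$ independently from the distribution $p$ below, and define an estimate of $X$:
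$$p_t=\frac1{H(d-t)},\qquad \mathcal S(X)=\frac1n\sum_{s=1}^n\frac{x_{t_s}}{p_{t_s}}J_{t_s}.$$
Computing $\mathcal S(X)$ requires at most $n$ entries of $X$.

**Lemma 3.** *Every fixed real symmetric Toeplitz $X$ satisfies*
$$\mathbb E\|\mathcal S(X)-X\|\le\Lambda\sqrt{32/n}\,\|X\|_F.$$

*Proof.* Any such $X$ is a principal submatrix of the symmetric $2d\times2d$ circulant with first column $(x_0,\dots,x_{d-1},0,x_{d-1},\dots,x_1)$. The eigenvalues of this circulant are
$$\widehat X_j=x_0+2\sum_{t=1}^{d-1}x_t\cos(\pi jt/d),\qquad0\le j<2d.$$
So $X\mapsto\widehat X$ is linear, and $\|X\|\le\|\widehat X\|_\infty$.

The independent vectors $Z_s=(x_{t_s}/p_{t_s})\widehat{J_{t_s}}\in\mathbb R^{2d}$ have mean $\widehat X$, and
$$\mathbb E\|Z_s\|_\infty^2\le4\sum_t\frac{x_t^2}{p_t}=4H\sum_t(d-t)x_t^2\le4\Lambda\|X\|_F^2.$$
Since $\|\mathcal S(X)-X\|\le\frac1n\big\|\sum_s(Z_s-\mathbb EZ_s)\big\|_\infty$, the lemma follows from F3 with $N=2d$. ∎

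The algorithm repeats a single step.

> **A round with parameter $\eta$.** Given $X\in\mathcal C_r$, draw $n=\lceil256\Lambda^2r/\eta^2\rceil$ fresh samples and form $Y=X+\mathcal S(T-X)$. Replace $X$ by a matrix $X'\in\mathcal C_r$ nearest to $Y$ in Frobenius norm.

A round reads at most $n$ entries of $T$. Finding $X'$ uses no queries. It is a semialgebraic minimization, so it can be done in finite time. As with the exhaustive search in [1], we do not claim that it is fast.

Let $b=\min_{L\in\mathcal C_r}\|T-L\|_F$.

**Lemma 4.** *For every fixed $X\in\mathcal C_r$, a round with parameter $\eta$ gives*
$$\mathbb E\|T-X'\|_F\le b+\eta\|T-X\|_F.$$

*Proof.* Let $L$ attain $b$. Put $a=\|T-X'\|_F$ and $G=Y-T$. By the choice of $X'$,
$$\|G+(T-X')\|_F^2\le\|G+(T-L)\|_F^2.$$
Expand both squares. The matrix $X'-L$ has rank at most $2r$, so its nuclear norm is at most $\sqrt{2r}$ times its Frobenius norm. Thus
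$$a^2-b^2\le2\langle G,X'-L\rangle\le2\sqrt{2r}\,\|G\|\,\|X'-L\|_F\le\sqrt{8r}\,\|G\|\,(a+b).$$
Hence $a\le b+\sqrt{8r}\,\|G\|$. Since $G=\mathcal S(T-X)-(T-X)$, Lemma 3 gives
$$\sqrt{8r}\;\mathbb E\|G\|\le16\Lambda\sqrt{r/n}\,\|T-X\|_F\le\eta\|T-X\|_F.\qquad∎$$

### Proof of part (b)

Start from $X_0=0$ and run $q=\lceil\log_2(1/\delta)\rceil$ rounds with $\eta=1/2$, obtaining $X_q$. Then run one round with $\eta=\epsilon/600$ and return the result $\widetilde T$. The queries are nonadaptive, and there are $O(r\Lambda^2(q+\epsilon^{-2}))$ of them.

By Lemma 4 and induction,
$$\mathbb E\|T-X_q\|_F\le2b+2^{-q}\|T\|_F\le2b+\delta\|T\|_F.$$
By Lemma 4 again, the nonnegative random variable $\|T-\widetilde T\|_F-b$ has mean at most $\frac\epsilon{600}(2b+\delta\|T\|_F)$. Markov's inequality shows that, with probability at least $0.99$,
$$\|T-\widetilde T\|_F\le(1+\epsilon/3)\,b+\delta\|T\|_F.$$
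Part (a) gives $b\le(1+\epsilon/2)\tau$, and $(1+\epsilon/3)(1+\epsilon/2)\le1+\epsilon$. This proves (1) and completes the proof of the theorem. ∎

## 5. Supplement: an algorithm with no additive error

This section is not needed for the theorem. The parameter $\delta$ arose only because the iteration started at $0$, and a rough initial guess removes it.

**Corollary.** *From $O(r\log^2d\,(\epsilon^{-2}+\log^2d))=\widetilde O(k/\epsilon^2)$ entries of $T$, one can find $\widetilde T\in\mathcal C_r$ such that $\|T-\widetilde T\|_F\le(1+\epsilon)\tau$ with probability at least $0.99$.*

We may assume $r\le d$, since otherwise we can read the first column and return $T$. The next lemma uses Maurey's empirical method at a scale adapted to the vector, in the spirit of [12].

**Lemma 5.** *There is a set $\Gamma$ of $O(r\Lambda^4)$ indices, depending only on $d$ and $r$, such that every real symmetric Toeplitz $X$ of rank at most $2r$ satisfies $\|X\|_F\le d^{O(1)}\max_{t\in\Gamma}|x_t|$.*

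*Proof.* Scale $X\ne0$ to have nuclear norm $1$, so that $1/(2r)\le\|X\|_F^2\le1$. Put $y_t=(d-t)x_t$, and let $\theta_j=\pi j/d$ for $0\le j<2d$. Fourier inversion gives
$$y_t=\sum_jc_j\cos(t\theta_j),\qquad c_j=\tfrac12u(\theta_j)^*Xu(\theta_j).$$
Since $\frac12\sum_ju(\theta_j)u(\theta_j)^*=I$, the spectral decomposition of $X$ gives $\sum_j|c_j|\le1$. So $y$ is a convex combination of the $4d$ vectors $\pm(\cos t\theta_j)_t$.

Next, $\sum_tp_ty_t^2\ge\|X\|_F^2/(2H)\ge1/(4r\Lambda)$. Coordinates with $y_t^2\le1/(8r\Lambda)$ contribute at most half of this sum. The others fall into $O(\Lambda)$ dyadic classes $\gamma<|y_t|\le2\gamma$. So for some $\gamma\in\{\frac12,\frac14,\dots\}$ with $\gamma^2\ge1/(32r\Lambda)$,
$$p\{t:|y_t|>\gamma\}\ge\frac{c}{r\Lambda^2\gamma^2}, \tag{4}$$
where $c>0$ is an absolute constant.

Sample from the convex combination. By Hoeffding's inequality and a union bound over the $d$ coordinates, some average $z$ of $\lceil18\Lambda/\gamma^2\rceil$ of the $4d$ vectors satisfies $\|y-z\|_\infty\le\gamma/3$. The set $K=\{t:|z_t|>2\gamma/3\}$ contains the set in (4), and $|y_t|>\gamma/3$ on $K$.

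For each $\gamma$, at most $e^{19\Lambda^2/\gamma^2}$ sets $K$ arise as $X$ varies. A sample of $\lceil Cr\Lambda^4\rceil$ independent indices from $p$ misses a given one with probability at most $e^{-cC\Lambda^2/\gamma^2}$. For a large absolute constant $C$, a union bound over $K$ and $\gamma$ shows that some sample $\Gamma$ meets all these sets. Then
$$\max_{t\in\Gamma}|x_t|\ge\gamma/(3d)\ge d^{-O(1)}.\qquad∎$$

*Proof of the corollary.* Choose $X_0\in\mathcal C_r$ to minimize $\max_{t\in\Gamma}|(T-X_0)_{t,0}|$. The minimum is attained because Lemma 5 bounds the sublevel sets. It is at most $b$, as an optimal $L$ shows.

The first column of $X_0-L$ is therefore bounded by $2b$ on $\Gamma$. Lemma 5 and the triangle inequality give $\|T-X_0\|_F\le d^{O(1)}b$.

Start the iteration at $X_0$. After $O(\Lambda)$ rounds with $\eta=1/2$, the expected error is at most $3b$. Run a final round with $\eta=\epsilon/900$. By Lemma 4 and Markov's inequality, the error is at most $(1+\epsilon/3)b\le(1+\epsilon)\tau$ with probability at least $0.99$. The total number of queries is $O(r\Lambda^4+r\Lambda^2/\epsilon^2)$. ∎
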